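\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\DeclareMathOperator{\supp}{supp}

\title[An elementary proof of Marstrand's theorem in $\hn$]
{An elementary proof of Marstrand's density theorem in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chousionis and Tyson: a Radon measure on
the Heisenberg group, with the Kor\'anyi metric, can have a positive and finite
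$s$-density on a set of positive measure only when $s$ is an integer. A Taylor
expansion shows that an $s$-uniform measure carried by a homogeneous subgroup
either fills that subgroup or has a blow-up carried by a smaller one. This
replaces both the structure theory of analytic varieties and the sub-Riemannian
geometry of submanifolds. No covering or differentiation theorem is used.
\end{abstract}

\maketitle

\section{Introduction and Notation}\label{sec:intro}

For $s>0$, the lower and upper $s$-densities of a Radon measure $\mu$ at a point
$x$ of a metric space are
$$
\Theta_*^s(\mu,x)=\liminf_{r\to0}r^{-s}\mu(B(x,r)),\qquad
\Theta^{*s}(\mu,x)=\limsup_{r\to0}r^{-s}\mu(B(x,r)).
$$
If the limit exists, it is the $s$-density $\Theta^s(\mu,x)$.

Marstrand \cite{Mar} discovered that in Euclidean space a positive and finite
$s$-density on a set of positive measure forces $s$ to be an integer. This is
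the starting point of Preiss's rectifiability theorem \cite{P}. Kirchheim and
Preiss \cite{KP} later found a second proof of Marstrand's theorem. Both proofs
depend on the shape of the balls, and few other metrics are understood. Lorent
\cite{L} treated polytope norms for $s\le2$, Del Nin and Merlo \cite{DM} treated
all norms in the plane, and Chousionis and Tyson \cite{CT} treated the
Heisenberg group. The purpose of this note is to give an elementary proof of the
last result.

We write points of $\hn=\R^{2n}\times\R$ as $x=(x',x_{2n+1})$. The product is
$$
x\cdot y=(x'+y',\,x_{2n+1}+y_{2n+1}+A(x',y')),
$$
where $A(x',y')=-2\sum_{j=1}^n(x_jy_{j+n}-x_{j+n}y_j)$. The identity is $e=0$,
and $x^{-1}=-x$. The dilations $\delta_rx=(rx',r^2x_{2n+1})$, $r>0$, are
automorphisms. The Kor\'anyi norm and metric are given by
$$
\|x\|^4=N(x):=(x_1^2+\dots+x_{2n}^2)^2+x_{2n+1}^2,\qquad
d_H(x,y)=\|x^{-1}\cdot y\|.
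$$
This metric induces the Euclidean topology, is preserved by left translations,
and is multiplied by $r$ under $\delta_r$. Its closed and open balls are
$B(x,r)$ and $U(x,r)$. Since $x\cdot y$, $x^{-1}$, $\delta_rx$ and $N(x)$ are
polynomials, they also make sense for complex $x$, $y$ and $r$.

\begin{theorem}[Chousionis--Tyson]\label{main}
Let $\mu$ be a Radon measure on $(\hn,d_H)$ and let $s>0$. If $\Theta^s(\mu,x)$
exists and belongs to $(0,\infty)$ for all $x$ in a set of positive $\mu$
measure, then $s$ is an integer.
\end{theorem}

As usual, the theorem is reduced to a statement about uniform measures, which we
normalize as follows.

\begin{definition}
A nonzero Radon measure $\nu$ on $\hn$ is \emph{$s$-uniform} if
$\nu(B(x,r))=r^s$ whenever $x\in\supp\nu$ and $r>0$.
\end{definition}

The proof in \cite{CT} follows Kirchheim and Preiss. It obtains an $s$-uniform
measure using the theorems of Vitali, Lebesgue, Egorov and Lusin. The support is
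shown to be an intersection of infinitely many analytic varieties, and hence an
analytic variety. {\L}ojasiewicz's structure theorem decomposes it into
submanifolds, whose Hausdorff dimensions in $(\hn,d_H)$ are integers by results
of Gromov and Magnani. The later accounts in \cite{Me}, \cite{DM} and
\cite[\S6]{Ma2} all refer to this proof, and we know of no other.

We keep one ingredient of \cite{KP} and \cite{CT}, the Gaussian integral in
Lemma \ref{gauss}, and use none of the theorems just listed. Instead of
describing the support of an arbitrary uniform measure, we find one whose
support is a linear space. Suppose that an entire function vanishes on the
support, and blow up at a point of the support where its order of vanishing is
least. The points of the blow-up leave the leading Taylor polynomial invariant
under left translation. Such translations automatically form a group, so the
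procedure can be repeated in that group until the support fills it.

These ideas have precedents. Descent on the ambient dimension is the scheme of
the tangent measure proof of Marstrand's theorem, see \cite[Chapter 14]{Ma1},
\cite[Chapter 3]{DL} and \cite{DM}. There the descent comes from touching points
and barycenters. Iterated blow-ups in Carnot groups are used for other problems
in \cite{AKL} and \cite{DS}. The invariance of a homogeneous blow-up along
points of equal multiplicity is familiar from Federer's dimension reduction
\cite{F}, from the study of nodal sets \cite{H}, and from Hironaka's directrix of
a tangent cone. Our contribution is the observation that this principle, applied
to the function of Kirchheim and Preiss, is enough to prove Theorem \ref{main}.

Besides basic facts on integrals and power series, we use only weak compactness
\cite[Theorems 1.23 and 1.24]{Ma1}, in the following form. If $\mu_i$ are Radon
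measures on $\R^{2n+1}$ and $\sup_i\mu_i(K)<\infty$ for each compact $K$, then a
subsequence converges weakly to a Radon measure $\nu$. Along this subsequence
\begin{equation}\label{weak}
\limsup_{i}\mu_i(K)\le\nu(K),\qquad \nu(U)\le\liminf_{i}\mu_i(U)
\end{equation}
for all compact $K$ and open $U$.

Sections \ref{sec:groups} and \ref{sec:proof} contain the whole proof. Section
\ref{sec:examples} gives two examples and a quantitative form of the theorem.

\section{Subgroups and zero sets in the Heisenberg group}\label{sec:groups}

\subsection{Homogeneous subgroups}

A subgroup of $\hn$ is \emph{homogeneous} if every dilation maps it into itself.

\begin{proposition}\label{flat}
Every homogeneous subgroup $\V$ is a linear subspace of $\R^{2n+1}$. If
$\V=\supp\nu$ for an $s$-uniform measure $\nu$, then $s$ is an integer.
\end{proposition}

\begin{proof}
If $x=(x',t)\in\V$, then $\V$ contains
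$\delta_2x\cdot x^{-1}\cdot x^{-1}=(0,2t)$, hence also $(0,t)$ and $(x',0)$.
Thus $\V=V_1\times V_2$ with $V_1\subset\R^{2n}$ and $V_2\subset\R$. Both
factors are additive groups closed under multiplication by positive numbers, so
they are linear subspaces.

Let $m$ be Lebesgue measure on $\V$ and put $q=\dim V_1+2\dim V_2$. Left
translations of $\V$ are affine maps with unipotent linear part, so they
preserve $m$, while $\delta_r|_\V$ has determinant $r^q$. After normalizing $m$
we therefore have $m(B(x,r))=r^q$ for all $x\in\V$ and $r>0$. By Fubini's
theorem,
\begin{align*}
R^q=\int_{B(e,R)}\nu(B(x,1))\,dm(x)
&=\int m(B(e,R)\cap B(z,1))\,d\nu(z)\\
&\le\nu(B(e,R+1))=(R+1)^s.
\end{align*}
Letting $R\to\infty$ gives $q\le s$. Exchanging $m$ and $\nu$ gives $s\le q$.
\end{proof}

\subsection{Blow-ups of zero sets}

The next proposition is the main step. It involves neither a measure nor the
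metric.

\begin{proposition}\label{descent}
Let $\Sigma$ be a nonempty subset of a homogeneous subgroup $\V$. Suppose that
an entire function $f:\C^{2n+1}\to\C$ vanishes on $\Sigma$ but not on all of
$\V$. Then there are a point $p\in\Sigma$ and a homogeneous subgroup
$\W\subsetneq\V$ with the following property: if $r_i\to0^+$, $y_i\to y$ and
$p\cdot\delta_{r_i}y_i\in\Sigma$ for all $i$, then $y\in\W$.
\end{proposition}

\begin{proof}
The function $f(x\cdot\delta_rz)$ is entire in $(x,z,r)$. Arrange its power
series as
$$
f(x\cdot\delta_rz)=\sum_{j\ge0}r^jP_j(x,z).
$$
Taking $r=1$ and using $\Sigma\cdot\V=\V$, we see that some $P_j$ is not
identically zero on $\Sigma\times\V$. Let $k$ be the least such index. The
function $G(x,z,r)=\sum_{j\ge k}r^{j-k}P_j(x,z)$ is entire, hence continuous,
and
\begin{equation}\label{factor}
f(x\cdot\delta_rz)=r^kG(x,z,r)\qquad\text{for }x\in\Sigma,\ z\in\V,\ r>0.
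\end{equation}
Choose $p\in\Sigma$ so that $P(z):=P_k(p,z)=G(p,z,0)$ is not identically zero on
$\V$. For $z\in\V$ we have $P(z)=\lim_{r\to0^+}r^{-k}f(p\cdot\delta_rz)$. Hence
$P(e)=0$ and $P(\delta_tz)=t^kP(z)$ for $t>0$. Consider the subgroup
$$
\W=\{y\in\V: P(y\cdot z)=P(z)\text{ for all }z\in\V\}.
$$
It is homogeneous, since $P(\delta_ty\cdot z)=t^kP(y\cdot\delta_{1/t}z)=P(z)$
for $y\in\W$ and $z\in\V$. Taking $z=e$ shows that $P$ vanishes on $\W$, so
$\W\ne\V$.

Now let $r_i$, $y_i$ and $y$ be as in the statement, and put
$p_i=p\cdot\delta_{r_i}y_i\in\Sigma$. Then $p_i\to p$ and $y_i\in\V$. Also
$y\in\V$, because $\V$ is a linear subspace. For $z\in\V$ we have
$p\cdot\delta_{r_i}(y_i\cdot z)=p_i\cdot\delta_{r_i}z$, so \eqref{factor} gives
$$
G(p,\,y_i\cdot z,\,r_i)=G(p_i,\,z,\,r_i).
$$
In the limit, $P(y\cdot z)=P(z)$. Thus $y\in\W$.
\end{proof}

\section{Uniform measures and the proof of the density theorem}\label{sec:proof}

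Fix $s>0$. For a Radon measure $\mu$, a point $p$ and $r>0$, define the rescaled
measure $\mu_{p,r}(E)=r^{-s}\mu(p\cdot\delta_rE)$. Then
$$
\mu_{p,r}(B(x,R))=r^{-s}\mu(B(p\cdot\delta_rx,\,rR)).
$$
The following standard compactness argument will be used twice.

\begin{lemma}\label{compact}
Let $\mu_i$ be Radon measures and let $K_i$ be closed sets containing $e$.
Assume that, for every $R>0$,
\begin{equation}\label{almost}
\sup_{x\in K_i}|\mu_i(B(x,R))-R^s|\to0
\quad\text{and}\quad
\mu_i(B(e,R)\setminus K_i)\to0.
\end{equation}
Then, after passing to a subsequence, $\mu_i$ converges weakly to an $s$-uniform
measure $\nu$, and each $y\in\supp\nu$ is a limit of points $y_i\in K_i$.
\end{lemma}

\begin{proof}
The first condition, with $x=e$, gives a weakly convergent subsequence whose
limit satisfies $\nu(B(e,1))\ge1$. Let $y\in\supp\nu$. For every $\ve>0$ we have
$\liminf_i\mu_i(U(y,\ve))>0$ by \eqref{weak}. By the second condition,
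$U(y,\ve)$ meets $K_i$ for all large $i$. Hence there are $y_i\in K_i$ with
$y_i\to y$. If $0<\ve<R$ and $i$ is large, then
$$
B(y_i,R-\ve)\subset B(y,R)\subset U(y,R+\ve)\subset B(y_i,R+2\ve).
$$
Now \eqref{weak} and the first condition give
$(R-\ve)^s\le\nu(B(y,R))\le(R+2\ve)^s$. Let $\ve\to0$.
\end{proof}

We need only one uniform measure, and it need not be a tangent measure at a
fixed point. This allows us to replace the differentiation theorem by an
average.

\begin{lemma}\label{exists}
Under the hypothesis of Theorem \ref{main}, there is an $s$-uniform measure on
$\hn$.
\end{lemma}

\begin{proof}
Fix an integer $i\ge1$. For rational $c,\rho>0$, let $E(c,\rho)$ be the set of
points $x$ such that
$$
cr^s\le\mu(B(x,r))\le(1+1/i)\,cr^s\qquad\text{for all }0<r<\rho.
$$
This set is closed, because $B(y,r-d)\subset B(x,r)\subset B(y,r+d)$ when
$d=d_H(x,y)<r$. Every point of positive and finite density lies in one of these
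countably many sets. Hence some $E(c,\rho)$ contains a compact set $K$ with
$\mu(K)>0$.

Let $0<r<\rho/2$, and let $K^r$ be the closed $r$-neighborhood of $K$. For
$z\in K^r$, the ball $B(z,r)$ lies in a ball of radius $2r$ centered in $K$. By
Fubini's theorem,
\begin{align*}
\int_K\mu(B(x,r)\setminus K)\,d\mu(x)
&=\int_{K^r\setminus K}\mu(B(z,r)\cap K)\,d\mu(z)\\
&\le 2c\,(2r)^s\mu(K^r\setminus K).
\end{align*}
Since $K$ is compact, the last expression is $o(r^s)$ as $r\to0$. Using this
with $ir$ in place of $r$, we find $p\in K$ and $0<r<\rho/i$ such that
$$
\mu(B(p,ir)\setminus K)\le cr^s/i.
$$
Put $\mu_i=c^{-1}\mu_{p,r}$ and $K_i=\delta_{1/r}(p^{-1}\cdot K)$. Then
$e\in K_i$, $\mu_i(B(e,i)\setminus K_i)\le1/i$, and
$$
R^s\le\mu_i(B(x,R))\le(1+1/i)R^s\qquad\text{for }x\in K_i,\ 0<R\le i.
$$
Doing this for each $i$ gives a sequence satisfying \eqref{almost}, and Lemma
\ref{compact} applies.
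\end{proof}

The construction in the next lemma is due to Kirchheim and Preiss \cite{KP}, and
in $\hn$ to Chousionis and Tyson \cite{CT}. For uniform measures it takes only a
few lines.

\begin{lemma}\label{gauss}
Let $\nu$ be $s$-uniform and let $a\in\hn\setminus\supp\nu$. Then some entire
function on $\C^{2n+1}$ vanishes on $\supp\nu$ but not at $a$.
\end{lemma}

\begin{proof}
For $\lambda\ge1$ and $x\in\C^{2n+1}$, set
$$
F_\lambda(x)=\int\exp\bigl(-\lambda N(x^{-1}\cdot z)\bigr)\,d\nu(z).
$$
Give the last coordinate weight $2$ and the others weight $1$. The polynomial
$N(x^{-1}\cdot z)-N(z)$ is homogeneous of weight $4$ in $(x,z)$ and vanishes
when $x=0$. So each of its monomials has weight at most $3$ in $z$. For $x$ in a
bounded subset of $\C^{2n+1}$ and $z\in\hn$, it follows that
$$
\operatorname{Re}N(x^{-1}\cdot z)\ge\|z\|^4-C(1+\|z\|)^3.
$$
Since $\nu(B(e,R))=O(R^s)$ as $R\to\infty$, the integral converges locally
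uniformly in $x$. Thus $F_\lambda$ is entire.

For $x\in\supp\nu$, uniformity gives
$$
F_\lambda(x)=\int_0^\infty\exp(-\lambda r^4)\,sr^{s-1}\,dr
=\gamma\lambda^{-s/4},\qquad\gamma=\Gamma(1+s/4).
$$
If $\eta>0$ is the $d_H$-distance from $a$ to $\supp\nu$, then
$F_\lambda(a)\le\exp(-(\lambda-1)\eta^4)F_1(a)$. For large $\lambda$ this is
less than $\gamma\lambda^{-s/4}$, and $F_\lambda-\gamma\lambda^{-s/4}$ is the
required function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exists}, $s$-uniform measures exist. Among all pairs $(\nu,\V)$ in
which $\nu$ is $s$-uniform and $\V$ is a homogeneous subgroup containing
$\supp\nu$, choose one for which the linear dimension of $\V$ is least. Write
$\Sigma=\supp\nu$.

Suppose that $\Sigma\ne\V$. By Lemma \ref{gauss} we may apply Proposition
\ref{descent}, which gives $p\in\Sigma$ and $\W\subsetneq\V$. The measures
$\nu_{p,1/i}$ are $s$-uniform, and their supports
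$K_i=\delta_i(p^{-1}\cdot\Sigma)$ contain $e$, so \eqref{almost} holds
trivially. Lemma \ref{compact} gives an $s$-uniform measure $\nu'$ such that,
along a subsequence, each $y\in\supp\nu'$ is a limit of points $y_i$ with
$p\cdot\delta_{1/i}y_i\in\Sigma$. Therefore $\supp\nu'\subset\W$, contrary to
the choice of $\V$.

Hence $\Sigma=\V$, and $s$ is an integer by Proposition \ref{flat}.
\end{proof}

\section{Examples and further remarks}\label{sec:examples}

\subsection{The choice of the base point}

A proof through submanifolds has to deal with singular points of varieties and
with characteristic points of submanifolds. The following examples show how the
minimality of $k$ in Proposition \ref{descent} avoids both.

(i) Let $n\ge4$, let $\V$ be the span of the first four coordinate vectors, and
let $\Sigma$ be the zero set in $\V$ of $f(x)=x_1^2+x_2^2+x_3^2-x_4^2$. This is
the light cone of Kowalski and Preiss \cite{KoP}. Blowing up at its vertex
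changes nothing. Here $k=1$ and $P_1(x,z)=\langle\nabla f(x),z\rangle$ on
$\Sigma\times\V$. So $p$ can be any point of $\Sigma$ except the vertex, and
$\W$ is the tangent hyperplane at $p$.

(ii) Let $\V=\mathbb{H}^1$, $f(x)=x_3$ and $\Sigma=\{x_3=0\}$. At its
characteristic point $e$, this plane is its own blow-up, and it lies in no
proper subgroup. For $x\in\Sigma$ we have
$f(x\cdot\delta_rz)=rA(x',z')+r^2z_3$. So $k=1$, $p$ can be any point of
$\Sigma$ except $e$, and $\W$ is the vertical plane $\R p'\times\R$.

\subsection{A gap between the upper and lower densities}

In Lemma \ref{exists} the measure $\mu$ may be allowed to depend on $i$. This
gives a stronger statement, whose Euclidean counterpart is due to Preiss
\cite{P}.

\begin{proposition}
If $s>0$ is not an integer, there is $\ve=\ve(n,s)>0$ such that every Radon
measure $\mu$ on $(\hn,d_H)$ satisfies
$\Theta^{*s}(\mu,x)\ge(1+\ve)\Theta^s_*(\mu,x)$ for $\mu$-a.e.\ $x$.
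\end{proposition}

\begin{proof}
Otherwise, for each $i$ there is a Radon measure $\mu$ such that
$\Theta^{*s}(\mu,x)<(1+1/i)\Theta^s_*(\mu,x)$ on a set of positive $\mu$
measure. For $x$ in this set, choose a rational $c$ with
$(1+1/i)^{-1}\Theta^{*s}(\mu,x)<c<\Theta^s_*(\mu,x)$. Then $x\in E(c,\rho)$ for
all small $\rho$. This is all that the construction of $\mu_i$ and $K_i$ in
Lemma \ref{exists} requires. Hence an $s$-uniform measure exists, and the proof
of Theorem \ref{main} shows that $s$ is an integer, a contradiction.
\end{proof}

\subsection{Other metrics}

The formula for the Kor\'anyi norm is used only in Lemma \ref{gauss}. Theorem
\ref{main} therefore holds for any left invariant metric on $\hn$ that scales
under the dilations, induces the usual topology, and satisfies the conclusion of
that lemma. We do not know whether the Carnot--Carath\'eodory metric satisfies
this last condition. The question of its uniform measures was raised in
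\cite{CT}.

\end{document}
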